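\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\bbA{\mathbb{A}}
\def\bbH{\mathbb{H}}
\def\kk{\mathbf{k}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\CO{\mathcal{CO}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\Crit{\operatorname{Crit}}
\def\Def{\operatorname{def}}
\def\im{\operatorname{im}}

\title{Varieties of general type without Landau-Ginzburg mirrors}
\author{Claude}
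\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth projective surfaces with very ample canonical class which have no Landau-Ginzburg mirror of any dimension, either on a quasi-projective variety or on an abelian orbifold. More precisely, no category of singularities of such a model has the standard formal properties of the Fukaya category of the surface. For mirrors which are varieties, we obtain examples in every dimension at least two, and simply connected examples in every dimension at least six.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Kontsevich stated his homological mirror symmetry conjecture \cite{Ko} for Calabi-Yau manifolds, but it is now studied in every Kodaira dimension. Outside the Calabi-Yau case the mirror is a \emph{Landau-Ginzburg model} $(Y,W)$. The Fukaya category is then compared with the triangulated category of singularities of $W^{-1}(0)$, or equivalently with the category $MF(Y,W)$ of matrix factorizations \cite{Or}. The proposal to treat varieties of general type in this way is due to Katzarkov, and many candidate mirrors are constructed in \cite{KKOY,GKR,AAK}.

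In dimension one the proposal has been very successful. Seidel \cite{Se1} and Efimov \cite{Ef1} confirmed it for all closed curves of genus at least two. Abouzaid, Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO} did so for punctured spheres and for cyclic covers of the pair of pants, and suggested that more complicated spaces could be assembled from such pieces. This has since been done for other punctured surfaces \cite{PS} and for hypersurfaces in algebraic tori \cite{GS}. Two features are already visible for curves: the mirror has larger dimension than the original variety, and it is often an orbifold, obtained as the quotient by an abelian group.

These constructions all start from a toric presentation or degeneration. This leaves open whether mirror symmetry is a property of all varieties of general type, or only of special ones. The Calabi-Yau case does not suggest an answer. A rigid Calabi-Yau threefold has no K\"ahler mirror, as its Hodge numbers show, but in the best known examples a Landau-Ginzburg orbifold of larger dimension supplies the missing mirror \cite{Va,CDP}. A meaningful non-existence theorem must therefore allow arbitrary dimension, arbitrary critical loci, and orbifolds.

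In this paper we prove such a theorem, already for surfaces. We do not know of an earlier example of general type.

\subsection{Main results}
Let $\kk$ be either $\C$ or the universal Novikov field over $\C$. The latter is abstractly isomorphic to $\C$, so that algebraic consequences of Hodge theory hold over it. All categories are $\kk$-linear $\Z/2$-graded DG or $A_\infty$-categories, considered up to Morita equivalence.

\begin{defi}\label{def:LG}
An \emph{LG model} is a pair $(\cY,W)$ of the following kind. The space $\cY=[U/D]$ is a connected smooth separated Deligne-Mumford stack over $\kk$, with quasi-projective coarse moduli space, where $U$ is a scheme of finite type and $D$ is the product of a torus and a finite abelian group. The superpotential $W$ is a non-constant regular function on $\cY$.
\end{defi}

This includes every smooth quasi-projective variety, its quotients by finite abelian groups, and the quasi-projective toric orbifolds. We place no condition on the dimension, the canonical class, or the critical locus.

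Let $X$ be a smooth complex projective variety whose quantum cohomology has no quantum corrections; this will hold in all our examples. We shall only use the following properties of its Fukaya category $\cC$.
\begin{itemize}
\item[(F1)] $\cC$ is smooth, proper and Calabi-Yau.
\item[(F2)] There is an isomorphism of $\Z/2$-graded algebras
$$\CO\colon H^*(X;\kk)\to HH^*(\cC)$$
which takes $c_1(X)$ to a non-zero multiple of the Euler class $[\sum_r(2-r)m_r]$.
\item[(F3)] Rank one local systems on $X$ give a family of bimodules through the diagonal, whose derivative along $a\in H^1(X;\kk)$ is $\CO(a)$ (see Definition \ref{def:F3}).
\end{itemize}

\begin{theo}\label{th:main}
There exist smooth complex projective surfaces $X$ with very ample canonical class, and with $K_X^2$ arbitrarily large, such that for no LG model $(\cY,W)$ does $MF(\cY,W)$ satisfy {\rm (F1)--(F3)}.
\end{theo}

The surfaces are complete intersections of high degree in a blowup of $E^5$, where $E=\C/\Z[\sqrt{-2}]$.

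\begin{remark}\label{rm:Fuk}
Theorem \ref{th:main} is a statement of algebraic geometry, and its proof uses no Floer theory. To apply it, suppose that a non-zero full subcategory $\cC$ of the Fukaya category of $X$ is equivalent to $MF(\cY,W)$. Since $X$ is closed, $\cC$ is proper and Calabi-Yau. As a category of matrix factorizations it is also smooth \cite{Pr,HLP}. Since $H^*(X;\kk)$ has no non-trivial idempotents, automatic generation then makes the closed-open map an isomorphism \cite{Ga,San} (see also \cite{AFOOO}). The assertion about $c_1(X)$ is the leading term of the compatibility of open-closed maps with connections \cite{Hu}. Finally, (F3) is the divisor axiom for the bimodules $CF^*(L,L'\otimes t)$, where $t$ is a local system on $X$; compare \cite{Se2,Ka}.

These references use different technical foundations, and we do not reprove their results in a common one. The conclusion is that \emph{no version of the Fukaya category of $X$ which has these standard properties, and is non-zero, is equivalent to $MF(\cY,W)$}. In particular, adding immersed or more exotic objects cannot repair mirror symmetry for $X$ while keeping these properties.
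\end{remark}

When the mirror is a variety, (F3) is not needed. In that case there is a general necessary condition, which says that the cohomology of $X$ must behave as if $X$ had a large complex structure limit.

\begin{theo}\label{th:unipotent}
Let $X$ have ample canonical class. Assume that $MF(Y,W)$ satisfies {\rm (F1)} and {\rm (F2)} for some LG model in which $Y$ is a variety. Then the graded algebra $H^*(X;\kk)$ has a unipotent automorphism which fixes $c_1(X)$, and all of whose Jordan blocks on $H^j(X;\kk)$ have size congruent to $j+1$ modulo $2$.
\end{theo}

\begin{theo}\label{th:higher}
For every $n\ge2$ there is a smooth projective $n$-fold $X$ with very ample canonical class such that, for no LG model in which $Y$ is a variety, $MF(Y,W)$ satisfies {\rm (F1)} and {\rm (F2)}. For $n\ge6$ one can take $X$ to be simply connected.
\end{theo}

The proofs rest on the principle, going back to Kontsevich, that line bundles on the mirror correspond to monodromy transformations of $X$. We show that, as soon as $X$ has odd cohomology, some line bundle must act on it in an essential way. If the critical locus of $W$ carries the odd classes, an ample bundle acts by a non-trivial unipotent transformation; this follows from Saito's hard Lefschetz theorem \cite{Sa}. If instead they come from twisted sectors, some character of $D$ acts with finite order greater than two. In the second case, an argument modelled on Seidel's categorical flux \cite{Se2} shows that the transformation is defined over $\Q$. It remains to find $X$ whose cohomology ring admits neither kind of symmetry. For this we borrow from Voisin \cite{Vo} the idea of making a cohomology ring rigid by blowing up subtori of a complex torus.

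\begin{remark}
Our results do not cover orbifolds with non-abelian stabilizers, mirrors which are not quasi-projective, or noncommutative mirrors. Nor do they prevent the Fukaya category from being a semiorthogonal component of some $MF(\cY,W)$.
\end{remark}

The paper is organized as follows. Section \ref{s:Euler} recovers the integer grading of $H^*(X)$ from the Euler class, and Section \ref{s:examples} constructs the varieties $X$. Section \ref{s:LG} describes the Hochschild homology of an LG model, and proves Theorems \ref{th:unipotent} and \ref{th:higher}. Section \ref{s:orbifolds} proves Theorem \ref{th:main}. The first appendix establishes the form of the hard Lefschetz theorem that we use, and the second contains a lemma on ideals of functions on a torus.

\section{The Euler class}\label{s:Euler}

Let $\cC$ be an $A_\infty$-category. Replacing $m_r$ by $\lambda^{2-r}m_r$, for $\lambda\in\kk^*$, gives another $A_\infty$-structure, and this operation is functorial for $A_\infty$-functors. Its derivative at $\lambda=1$ is the \emph{Euler class}
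$$e=\Big[\sum_r(2-r)m_r\Big]\in HH^{even}(\cC),$$
which is therefore preserved by Morita equivalences.

Fix an integer $n$. A finite-dimensional vector space with a nilpotent operator $e$ has a unique finite decreasing filtration $F^\bullet$ such that
$$eF^j\subset F^{j+2},\qquad e^r\colon\Gr^{n-r}\stackrel{\sim}{\longrightarrow}\Gr^{n+r}\quad(r\ge0).$$
This is the \emph{weight filtration}. Its terms are given by universal sums of the subspaces $\ker e^a\cap\im e^b$. Hence it is compatible with direct sums, and with isomorphisms commuting with $e$.

\begin{lemma}\label{l:graded}
Let $X$ be an $n$-fold with ample canonical class, and let $\cC$ satisfy {\rm (F1)} and {\rm (F2)}. Denote by $G^j$ the graded pieces of the weight filtration of $e$ on $HH_*(\cC)$.
\begin{itemize}
\item[(1)] The space $G^0$ is one-dimensional, and the cap product induces isomorphisms $H^j(X;\kk)\otimes G^0\cong G^j$. In particular each $G^j$ has pure parity, which differs from that of $G^0$ by $j$.
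\item[(2)] An autoequivalence $\Phi$ of $\cC$ preserves the filtration of $HH^*(\cC)\cong H^*(X;\kk)$ by the subspaces $H^{\ge j}$. The induced automorphism $\varphi$ of the graded algebra $H^*(X;\kk)$ fixes $c_1(X)$ and preserves $\int_X$. The action of $\Phi$ on $G^j$ is the tensor product of $\varphi$ and its action on $G^0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the hard Lefschetz theorem, the weight filtration of $c_1(X)$ on $H^*(X;\kk)$ is $H^{\ge j}$. By (F1), $HH_*(\cC)$ is a free module over $HH^*(\cC)$ on one homogeneous generator. This gives (1). An autoequivalence preserves cup products, cap products and $e$, hence also the weight filtrations. Since $\varphi$ fixes $c_1(X)^n\ne0$, it preserves $\int_X$. This gives (2).
\end{proof}

\section{Varieties with rigid cohomology}\label{s:examples}

Put $\FF=\Q(\sqrt{-2})$. The only roots of unity in this field are $\pm1$. Let $X$ be an $n$-fold with ample canonical class, and let $j$ be odd with $2j\le n$. Then $H^j(X;\Q)$ carries the alternating forms
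$$\eta_X(a,b)=\int_XK_X^{n-j}\,ab,\qquad \theta_X(a,b,c,d)=\int_XK_X^{n-2j}\,abcd.$$
They are preserved by the automorphisms $\varphi$ of Lemma \ref{l:graded}.

\begin{defi}
We say that $H^j(X)$ is \emph{rigid} if $H^j(X;\Q)$ is a non-zero $\FF$-vector space, in such a way that every automorphism of $H^j(X;\kk)$ preserving $\eta_X$ and $\theta_X$ is multiplication by an element of $\FF\otimes_\Q\kk$.
\end{defi}

This section is devoted to the following existence statement.

\begin{prop}\label{p:examples}
For every $n\ge2$ there are smooth projective $n$-folds $X$ with $H^1(X)$ rigid. For every $n\ge6$ there are simply connected ones with $H^3(X)$ rigid. In both cases we may assume that $K_X$ is very ample, that $K_X^n$ is arbitrarily large, and that the quantum cohomology of $X$ has no quantum corrections.
\end{prop}

We begin with linear algebra. Let $V$ and $\overline V$ be complex vector spaces of dimension $g\ge5$. Consider pairs $(\eta,\theta)$ of alternating forms on $V\oplus\overline V$, of bidegrees $(1,1)$ and $(2,2)$, with $\eta$ non-degenerate. For an endomorphism $S$ of $V\oplus\overline V$, define $\Theta(S)$ by
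$$\eta(\Theta(S)a,b)=\sum_r\theta(a,b,Sx_r,x^r),$$
where $(x_r)$ and $(x^r)$ are bases with $\eta(x_r,x^s)=\delta_{rs}$. Put $S_1=\Theta(1)$. Let $\cA(\eta,\theta)$ be the unital algebra generated by the operators $\Theta(S_1^m)$ for $0\le m<g$. It is contained in $\End(V)\times\End(\overline V)$, and it commutes with every automorphism preserving $\eta$ and $\theta$.

Call the pair \emph{generic} if $\cA(\eta,\theta)=\End(V)\times\End(\overline V)$. This is a Zariski open condition. It is invariant under $GL(V)\times GL(\overline V)$, and under rescaling either form.

\begin{lemma}\label{l:generic}
Generic pairs exist.
\end{lemma}

\begin{proof}
Choose bases $(v_a)$ of $V$ and $(w_a)$ of $\overline V$, with dual bases $(v^a)$ and $(w^a)$. Put $\eta=\sum v^a\wedge w^a$ and
$$\theta=\sum_{a<c}(a+c)\,v^a\wedge w^a\wedge v^c\wedge w^c+\sum_{a,b,c\ \mathrm{distinct}}\mu_{abc}\,v^a\wedge w^b\wedge v^c\wedge w^c.$$
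For each $a\ne b$ we require that the two vectors $(\mu_{abc})_c$ and $(\mu_{bac})_c$ have coordinate sum zero and be linearly independent. This is possible because $g-3\ge2$. Set $\mu_{abc}=0$ if two indices coincide.

Let $p_c$ be the coordinate projection onto the span of $v_c$ and $w_c$. Then $\eta(\Theta(p_c)x,y)=2\theta(x,y,v_c,w_c)$. Thus $\Theta(p_c)$ kills $v_c$ and $w_c$, while for $a\ne c$
$$\tfrac12\Theta(p_c)v_a=(a+c)v_a+\sum_b\mu_{abc}v_b,\qquad
\tfrac12\Theta(p_c)w_a=(a+c)w_a+\sum_b\mu_{bac}w_b.$$
Summing over $c$ gives
$$S_1=\sum_a\big(2(g-2)a+g(g+1)\big)\,p_a.$$
The coefficients are distinct, so each $p_c$ is a polynomial in $S_1$ of degree less than $g$. Therefore $\cA(\eta,\theta)$ contains all $p_c$ and all $\Theta(p_c)$.

For $a\ne b$, the operator $\frac12p_b\Theta(p_c)p_a$ sends $v_a$ to $\mu_{abc}v_b$ and $w_a$ to $\mu_{bac}w_b$. By linear independence, combinations of these operators over $c$ give the matrix units $v_a\mapsto v_b$ and $w_a\mapsto w_b$ separately. These generate $\End(V)\times\End(\overline V)$.
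\end{proof}

Now let $A=E^g$, where $E=\C/\Z[\sqrt{-2}]$. The field $\FF$ acts on $H^1(A;\Q)$, with eigenspaces $V=H^{1,0}$ and $\overline V=H^{0,1}$. By Poincar\'e duality, we regard pairs $(\eta,\theta)$ as elements of $H^{g-1,g-1}(A)\times H^{g-2,g-2}(A)$.

\begin{lemma}\label{l:blowup}
There are a blowup $\pi\colon Z\to A$ along disjoint translates of abelian surfaces, and an ample class $h$ on $Z$, such that the pair $(\pi_*h^{g-1},\pi_*h^{g-2})$ is generic.
\end{lemma}

\begin{proof}
Consider the map
\begin{align*}
\Psi\colon H^{1,1}\times H^{g-2,g-2}&\longrightarrow H^{g-1,g-1}\times H^{g-2,g-2},\\
(\omega,\beta)&\longmapsto\big(\omega^{g-1}-(g-1)\omega\beta,\ \omega^{g-2}-\beta\big),
\end{align*}
between spaces of the same dimension. Fix an ample class $\omega$. If $(\alpha,\gamma)$ lies in the kernel of the differential at $(\omega,0)$, then $\gamma=(g-2)\omega^{g-3}\alpha$ and $(g-3)\omega^{g-2}\alpha=0$. By hard Lefschetz, $\alpha=\gamma=0$. Hence $\Psi$ is dominant.

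The map $\Psi$ is equivariant for $GL(V)\times GL(\overline V)$, and the orbit of $\omega$ is dense in $H^{1,1}$. By Lemma \ref{l:generic}, the pair $\Psi(\omega,\beta)$ is therefore generic for all $\beta$ in a non-empty Zariski open set.

Next, the classes of abelian surfaces span $H^{g-2,g-2}$. Indeed, a plane in $\FF^g$ with Pl\"ucker vector $p$ defines an abelian surface whose homology class is a non-zero multiple of $p\otimes\bar p$. Such planes are dense in the complex Grassmannian for the classical topology. A linear form vanishing on all these classes thus vanishes on $p\otimes\bar p$ for every decomposable $p$. By the identity theorem it vanishes on $p\otimes\bar p'$ for all decomposable $p$ and $p'$, so it is zero.

Choose abelian surfaces $B_1,\dots,B_r$ whose classes span. Since $g\ge5$, we can translate them so that they are disjoint. Let $Z$ be the blowup along their union, with exceptional divisors $E_i$. The class
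$$h=\pi^*\omega-\sum_i\epsilon_iE_i$$
is ample for all rational $(\epsilon_i)$ in a non-empty open subset of $\mathbb{R}^r$. The normal bundle of $B_i$ is trivial of rank $g-2$. So for $m>0$ the class $\pi_*((-E_i)^m)$ equals $-[B_i]$ if $m=g-2$, and vanishes otherwise. It follows that
$$(\pi_*h^{g-1},\pi_*h^{g-2})=\Psi\Big(\omega,\ \sum_i\epsilon_i^{g-2}[B_i]\Big).$$
The classes $\sum\epsilon_i^{g-2}[B_i]$ obtained in this way are Zariski dense, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
Take $g=\max(5,n+1)$, and rescale $h$ so that it is very ample. Let $X\subset Z$ be a smooth complete intersection of $g-n$ divisors of class $dh$. By the Lefschetz hyperplane theorem, $H^1(X)=H^1(A)$. By adjunction,
$$K_X=\big(K_Z+(g-n)dh\big)|_X.$$
For large $d$ this class is very ample, $K_X^n$ is large, and $K_X\cdot C>n$ for every curve $C\subset X$. The last property makes the virtual dimension of the space of non-constant genus zero stable maps negative, so there are no quantum corrections.

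As $d\to\infty$, suitable multiples of $\eta_X$ and $\theta_X$ converge to $\pi_*h^{g-1}$ and $\pi_*h^{g-2}$. Hence $(\eta_X,\theta_X)$ is generic for large $d$. These forms are rational, so the operators $\Theta(S_1^m)$ generate over $\Q$ the algebra $\End_\FF H^1(X;\Q)$. Its commutant on $H^1(X;\kk)$ is $\FF\otimes\kk$. Thus $H^1(X)$ is rigid.

For the simply connected examples, let $X_0$ be one of the surfaces just constructed. Embed it in $\PP^N$, with $N>n$, so that the hyperplane class restricts to $K_{X_0}$. Let $Z'$ be the blowup along $X_0$, and $\iota\colon E'\to Z'$ the inclusion of the exceptional divisor. Let $X\subset Z'$ be a smooth $n$-dimensional complete intersection of sufficiently ample divisors. Then $X$ is simply connected, and
$$H^3(X)=H^3(Z')=\iota_*H^1(X_0).$$
The assertions about $K_X$ and quantum corrections hold as before.

We compute $\eta_X$ and $\theta_X$ by integrating over the fibers $\PP^{N-3}$ of $E'\to X_0$. Both the hyperplane class and the first Chern class of the normal bundle are multiples of $K_{X_0}$. Hence $\eta_X$ is a multiple of $\eta_{X_0}$, and it is non-zero by hard Lefschetz on $X$. Similarly, $\theta_X$ is $\theta_{X_0}$ multiplied by the integral over $\PP^{N-3}$ of $(E')^3$ times $N-6$ ample classes, which is non-zero. Therefore $H^3(X)$ is rigid.
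\end{proof}

\section{The Hochschild homology of an LG model}\label{s:LG}

In this section we describe how line bundles act on the Hochschild homology of $MF(\cY,W)$. This category is equivalent to $D_{sg}(W^{-1}(0))$ \cite{Or,PV}, so it does not change if we delete the other singular fibers of $W$. We shall therefore assume that $0$ is the only critical value.

Let $\cY_\nu$ be the connected components of the inertia stack, and put $d_\nu=\dim\cY_\nu$. A point of $\cY_\nu$ is a point of $\cY$ together with an element $g_\nu\in D$ of its stabilizer. Inverting this element gives an isomorphism $\cY_\nu\cong\cY_{\nu^{-1}}$ over $\cY$. The element $g_\nu$ acts on the fibers of a line bundle $M$ by a root of unity $\chi_\nu(M)$. Set
$$H^i_\nu=\bbH^{\,i+d_\nu}\big(\cY_\nu,(\Omega^\bullet,dW\wedge)\big).$$
These are modules over $\kk[W]$, and the class $c_1(M)\in H^1(\Omega^1)$ maps $H^i_\nu$ to $H^{i+2}_\nu$.

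\begin{prop}\label{p:HH}
Assume that $\cC=MF(\cY,W)$ is proper. Then $HH_*(\cC)\cong\bigoplus_{\nu,i}H^i_\nu$, and the following hold.
\begin{itemize}
\item[(1)] The summand $H^i_\nu$ has parity $i+d_\nu$, and the Euler class acts on it as $\pm2W$.
\item[(2)] Tensoring with a line bundle $M$ acts on $H^*_\nu$ as $\chi_\nu(M)\exp c_1(M)$.
\item[(3)] Let $L$ be the pullback of an ample line bundle on the coarse moduli space, and put $\ell=c_1(L)$. Then $\ell^i\colon H^{-i}_\nu\to H^i_\nu$ is an isomorphism of $\kk[W]$-modules for all $i\ge0$.
\item[(4)] If $\cC$ is Calabi-Yau, then $\chi_\nu(\omega_\cY)$ takes the same value for all $\nu$ with $H^*_\nu\ne0$.
\end{itemize}
\end{prop}

We use the \v{C}ech DG enhancement of \cite[Section 4]{CKS}. What matters about it is that it is linear over $\kk[W]$, and that each object has an odd endomorphism $\delta$ with $\delta^2=W$, such that the differential on morphisms is $[\delta,-]$.

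\begin{lemma}\label{l:W}
The Euler class of $MF(\cY,W)$ equals $\pm2W$. On any DG bimodule over this category, left and right multiplication by $W$ are homotopic as bimodule maps.
\end{lemma}

\begin{proof}
For a DG category the Euler class is represented by $m_1$. Regard $\delta$ as a Hochschild cochain of length zero. Its differential has the component $[\delta,\delta]=2W$ in length zero, and $\pm m_1$ in length one. This proves the first assertion.

On a bimodule $Q$, the odd operator
$$s(q)=d_Qq-\delta q+(-1)^{|q|}q\delta$$
commutes with both actions in the graded sense, by the Leibniz rule. It satisfies $[d_Q,s](q)=2(qW-Wq)$.
\end{proof}

\begin{lemma}\label{l:proper}
If $MF(\cY,W)$ is proper, then so is $\Crit(W)$.
\end{lemma}

\begin{proof}
Otherwise the coarse space of $\Crit(W)$, being quasi-projective, contains a closed irreducible affine curve. Let $\Gamma\subset\cY$ be its reduced preimage, and let $T$ be a matrix factorization representing $\cO_\Gamma$. The cohomology sheaves of the $2$-periodic complex $\mathcal{E}nd(T)$ are coherent and supported on $\Gamma$. They have no higher cohomology, so the endomorphisms of $T$ are their global sections.

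At the generic point of $\Gamma$, the sheaf $\cO_\Gamma$ is (in a chart) the residue field of a singular local ring of $W^{-1}(0)$. It is therefore non-zero in the category of singularities. So the identity of $T$ is a section with support $\Gamma$. Its multiples by functions on a thickening of the affine curve span an infinite-dimensional space, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:HH}]
By \cite[Theorem 1.1]{CKS}, for a smooth separated Deligne-Mumford stack with the resolution property, and a flat function whose only critical value is $0$, the Hochschild homology of the category of matrix factorizations is the hypercohomology of $(\Omega^\bullet,-dW\wedge)$ on the inertia stack. (For varieties this is due to Efimov \cite{Ef2}; see also \cite{HLP}.) Our $\cY$ has the resolution property, being a quotient stack with quasi-projective coarse space. The sign of the differential is immaterial.

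The isomorphism is obtained by restricting to the inertia stack, twisting by the automorphisms $g_\nu$, and applying the Hochschild-Kostant-Rosenberg map. Each step is linear over $\kk[W]$, which gives (1) by Lemma \ref{l:W}. Each step is also compatible with the shuffle action of the Hochschild homology of vector bundles. Tensoring with $M$ acts as the product with the Chern character of $M$, which on $\cY_\nu$ is $\chi_\nu(M)\exp c_1(M)$ by the same theorem. This gives (2).

Along $\cY_\nu$ the covector $dW$ is $g_\nu$-invariant. Hence the critical locus of $W|_{\cY_\nu}$ is the preimage of $\Crit(W)$, which is proper by Lemma \ref{l:proper}. Assertion (3) now follows from Theorem \ref{th:HL}.

Finally, by Serre duality with supports in $\Crit(W)$, the Serre functor of $\cC$ is $-\otimes\omega_\cY[\dim\cY]$ (see \cite{Pr,FK}). If it is isomorphic to a shift, then $\omega_\cY$ acts on $HH_*(\cC)$ by a sign. So (4) follows from (2).
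\end{proof}

Suppose now that $X$ has ample canonical class, and that $MF(\cY,W)$ satisfies (F1) and (F2). The weight filtration respects the decomposition of Proposition \ref{p:HH}, so that
\begin{equation}\label{eq:G}
G^j=\bigoplus_{\nu,i}G^{j,i}_\nu,\qquad \ell^i\colon G^{j,-i}_\nu\stackrel{\sim}{\longrightarrow}G^{j,i}_\nu,
\end{equation}
where $G^{j,i}_\nu=\Gr^jH^i_\nu$. Since $G^0$ is one-dimensional, it equals $G^{0,0}_{\nu_0}$ for a unique $\nu_0$. As $\chi_\nu(L)=1$ for all $\nu$, tensoring with $L$ acts on each $G^j$ as $\exp\ell$. In particular it acts trivially on $G^0$.

\begin{proof}[Proof of Theorem \ref{th:unipotent}]
Here the inertia stack has only one component, so $G^0$ has parity $\dim Y$. By Lemma \ref{l:graded}(1), $G^{j,i}$ vanishes unless $i\equiv j$ modulo $2$. By \eqref{eq:G}, the Jordan blocks of $\ell$ on $G^j$ run from degree $-i$ to degree $i$, and so have size $i+1\equiv j+1$. The automorphism $\varphi$ associated with $-\otimes L$ by Lemma \ref{l:graded}(2) therefore has the required properties.
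\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
Take $X$ as in Proposition \ref{p:examples}, with $H^j(X)$ rigid for $j=1$ or $3$. The algebra $\FF\otimes\kk\cong\kk\times\kk$ has no non-trivial unipotent elements. The automorphism of Theorem \ref{th:unipotent} would thus be the identity on $H^j(X;\kk)\neq0$, whereas its Jordan blocks there must have even size.
\end{proof}

\section{Orbifold mirrors}\label{s:orbifolds}

For an orbifold, odd classes can come from components of the inertia stack of odd codimension, on which $\ell$ may well act trivially. This happens for the mirrors of closed curves in \cite{Se1,Ef1}. The characters of $D$ then act on $H^1(X;\kk)$ with finite order. The algebra $H^*(X;\kk)$ alone cannot exclude this, because the Hodge decomposition gives it automorphisms of every finite order. We shall use local systems to show that the category also remembers the rational structure of $H^1(X)$.

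\subsection{Families of bimodules}
Let $R$ be the group algebra over $\kk$ of $H_1(X;\Z)/\mathrm{torsion}$. When $\kk$ is the Novikov field, we also allow $R$ to be the completion of this algebra in the Gauss norm, which parametrizes the unitary local systems. In either case $R$ is a regular Noetherian ring. We write $1$ for the point given by the trivial local system. Each $a\in H^1(X;\kk)$ defines a derivation $\xi_a(z^\gamma)=\langle a,\gamma\rangle z^\gamma$ of $R$.

Let $\cA$ be any DG category, $P$ a DG module over $\cA\otimes R$, and $\xi$ a derivation of $R$. The action
$$f\cdot(p,p')=(fp,\ fp'+\xi(f)p),\qquad f\in R,$$
makes $P\oplus P$ into an extension of $P$ by itself. Its class
$$\Def_\xi(P)\in\Ext^{odd}_{\cA\otimes R}(P,P)$$
is the \emph{deformation class} (compare \cite{Se2}). It commutes with derived tensor products over $\cA$. If $P$ has a connection $\nabla$ along $\xi$ which commutes with the action of $\cA$, as every semi-free module does, then $\Def_\xi(P)$ is represented by $[\nabla,d]$.

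A class $c\in HH^*(\cC)$ acts on the left on every bimodule $P$. We denote this endomorphism by $\lambda_P(c)$. The precise form of (F3) is as follows.

\begin{defi}\label{def:F3}
A category $\cC$ satisfying (F1) and (F2) has property (F3) if there is a perfect module $P$ over $\cC\otimes\cC^{op}\otimes R$, whose derived fiber at $1$ is the diagonal bimodule, and such that
$$\Def_{\xi_a}(P)=\lambda_P(\CO(a))\qquad\text{for all }a\in H^1(X;\kk).$$
\end{defi}

From now on we identify $HH^*(\cC)$ with $H^*(X;\kk)$ by means of $\CO$.

\begin{prop}\label{p:rational}
Let $X$ be a surface with ample canonical class, and assume that $\cC=MF(\cY,W)$ satisfies {\rm (F1)--(F3)}. Let $\Phi$ be an autoequivalence of $\cC$, and $\varphi$ the induced automorphism of $H^1(X;\kk)$. If $\varphi$ is defined over $\overline\Q$, then it is defined over $\Q$.
\end{prop}

\begin{proof}
The idea is to show that the graph of $\varphi$ is tangent to a subtorus in the space of pairs of local systems. Since $\Phi(a)$ may differ from $\varphi(a)$ by a class of degree three, we have to work modulo $W$.

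Let $Q$ be the conjugate of $P$ by $\Phi$. Its fiber at $1$ is again the diagonal, and $\Def_{\xi_a}(Q)=\lambda_Q(\Phi(a))$. Let $R_2=R\otimes R$, completed if $R$ is. Pull $P$ and $Q$ back to $R_2$ from the first and second factor respectively, represent them by semi-free modules, and put
$$N=\Hom_{\cC\otimes\cC^{op}\otimes R_2}(P,Q).$$
Since $\cC$ is proper, $N$ is a perfect complex over $R_2$. We regard it as a DG module over $R_2[W]$, with $W$ acting by \emph{right} multiplication. Set
$$\overline N=N\otimes^{\mathbf{L}}_{\kk[W]}\kk=\operatorname{Cone}(W\colon N\to N),$$
which is also perfect over $R_2$.

For $a,a'\in H^1(X;\kk)$, consider the derivation $\xi=\xi_a\otimes1+1\otimes\xi_{a'}$ of $R_2$. Connections on $P$ and $Q$ induce a $W$-linear connection on $N$. It shows that $\Def_\xi(N)$ is the difference between postcomposition with $\lambda_Q(\Phi(a'))$ and precomposition with $\lambda_P(a)$. The transformation $\lambda(a)$ is natural in the bimodule, and it is linear over right multiplication by $W$, since it involves only the left action. Therefore
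\begin{equation}\label{eq:def}
\Def_\xi(N)=\lambda_Q\big(\Phi(a')-a\big)\circ(-)
\end{equation}
in the derived category of $R_2[W]$-modules.

Let $\fa$ be the space of pairs $(a,a')$ for which $\Phi(a')-a$ lies in $W\cdot HH^*(\cC)$. By Lemma \ref{l:W} and (F2), the odd part of this ideal is
$$c_1(X)\cdot H^1(X;\kk)=H^3(X;\kk).$$
Thus $\fa=\{(\varphi(a'),a')\}$ is the graph of $\varphi$.

Suppose that $(a,a')\in\fa$, and write $\Phi(a')-a=Wb$. By Lemma \ref{l:W}, left and right multiplication by $W$ agree on $Q$ up to homotopy. So \eqref{eq:def} is $W$ times an endomorphism of the $R_2[W]$-module $N$, and
\begin{equation}\label{eq:vanish}
\Def_\xi(\overline N)=0\qquad\text{for }(a,a')\in\fa.
\end{equation}

Let $\fm\subset R_2$ be the ideal of the point $(1,1)$. Over the regular local ring $(R_2)_\fm$, represent $\overline N$ by a finite free $\Z/2$-graded complex whose differential $d$ has entries in the maximal ideal. Let $I\subset\fm$ be the contraction to $R_2$ of the ideal generated by these entries. In this model $\Def_\xi(\overline N)$ is the matrix $\xi(d)$. We claim that
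\begin{equation}\label{eq:I}
(a,a')\in\fa\ \Longrightarrow\ \xi(I)\subset I\ \Longrightarrow\ (a,a')\in\fa.
\end{equation}

For the first implication, \eqref{eq:vanish} gives $\xi(d)=[d,u]$ for some matrix $u$. So the entries of $\xi(d)$ lie in the ideal generated by those of $d$.

For the second, $\xi(I)\subset I$ implies that $\xi(d)$ vanishes at $(1,1)$. This means that $\Def_\xi(\overline N)$ acts as zero on the cohomology of the fiber of $\overline N$ at this point. The fiber of $N$ there is the Hochschild cochain complex of $\cC$. Hence the cohomology of the fiber of $\overline N$ contains $HH^*(\cC)/W\cdot HH^*(\cC)$. By \eqref{eq:def}, the deformation class acts on this subspace as multiplication by $\Phi(a')-a$. Applying it to the unit gives $(a,a')\in\fa$.

Finally, let $\fa'$ be the smallest subspace defined over $\Q$ which contains $\fa$. By the first implication in \eqref{eq:I} and Lemma \ref{l:ideal}, the ideal $I$ is stable under $\fa'$. By the second implication, $\fa'=\fa$. So $\varphi$ is defined over $\Q$.
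\end{proof}

\subsection{Twisted sectors}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $X$ be a surface as in Proposition \ref{p:examples}, with $H^1(X)$ rigid. Assume that $MF(\cY,W)$ satisfies (F1)--(F3). We use the decomposition \eqref{eq:G}, in which $G^0=G^{0,0}_{\nu_0}$.

Tensoring with $L$ acts unipotently on $G^1$ and trivially on $G^0$. It therefore acts unipotently on $H^1(X;\kk)$, hence trivially by rigidity. So $\ell$ vanishes on $G^1$, and \eqref{eq:G} gives
\begin{equation}\label{eq:G1}
G^1=\bigoplus_\nu G^{1,0}_\nu.
\end{equation}
Let $\Sigma$ be the set of those $\nu$ for which $G^{1,0}_\nu\ne0$. It is non-empty, because $H^1(X)\ne0$.

Let $M$ be any line bundle on $\cY$. The class $c_1(M)$ raises $i$ by two, so it acts as zero on $G^0$ and on $G^1$. By Proposition \ref{p:HH}(2) and Lemma \ref{l:graded}(2), the automorphism $\varphi$ of $H^1(X;\kk)$ induced by $-\otimes M$ is diagonalizable, with eigenvalues
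$$\chi_\nu(M)/\chi_{\nu_0}(M),\qquad\nu\in\Sigma.$$
In particular $\varphi$ has finite order. By rigidity it belongs to $\FF\otimes\kk$, and being of finite order it belongs to $\FF\otimes\overline\Q$. By Proposition \ref{p:rational} it belongs to $\FF$. Therefore $\varphi=\pm1$.

The $\kk[W]$-modules $H^0_{\nu_0}$ and $H^0_{\nu_0^{-1}}$ are isomorphic. Since $G^0$ is one-dimensional, this forces $\nu_0=\nu_0^{-1}$, and so $\chi_{\nu_0}(M)=\pm1$. We conclude that $\chi_\nu(M)^2=1$ for every line bundle $M$ and every $\nu\in\Sigma\cup\{\nu_0\}$. Taking for $M$ the line bundles defined by the characters of $D$, we get $g_\nu^2=1$.

An element with $g_\nu^2=1$ acts on the tangent space with eigenvalues $\pm1$, and its fixed subspace has dimension $d_\nu$. Hence
$$\chi_\nu(\omega_\cY)=(-1)^{\dim\cY-d_\nu}\qquad\text{for }\nu\in\Sigma\cup\{\nu_0\}.$$
By Proposition \ref{p:HH}(4), it follows that $d_\nu\equiv d_{\nu_0}$ modulo $2$ for all $\nu\in\Sigma$. By \eqref{eq:G1} and Proposition \ref{p:HH}(1), the spaces $G^0$ and $G^1$ then have the same parity. This contradicts Lemma \ref{l:graded}(1).
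\end{proof}

\appendix

\section{A hard Lefschetz theorem for LG models}

The following statement is a consequence of Saito's theory. We include the deduction, since we need it for orbifolds and for functions which are not proper.

\begin{theo}\label{th:HL}
Let $\cY$ be a connected smooth separated Deligne-Mumford quotient stack of dimension $m$ over $\C$, with quasi-projective coarse space. Let $W$ be a regular function, possibly constant, whose critical locus $\Gamma$ is proper. Put $K_\cY=(\Omega^\bullet_\cY,dW\wedge)[m]$. If $L$ is the pullback of an ample line bundle on the coarse space, then
$$c_1(L)^i\colon\bbH^{-i}(\cY,K_\cY)\longrightarrow\bbH^i(\cY,K_\cY)$$
is an isomorphism for every $i\ge0$.
\end{theo}

\begin{proof}
Assume first that $\cY=Z$ is a variety, and that $W\colon Z\to\bbA^1$ is projective. The direct image of the filtered $\mathcal D$-module $\cO_Z$ is
$$W_+\cO_Z=RW_*\big(\Omega_Z^\bullet[\partial_t],\ d-\partial_t\,dW\wedge\big)[m].$$
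Saito's theorem \cite[Th\'eor\`emes 5.3.1 and 5.4.3]{Sa} asserts that this filtered complex is strict. It also asserts that $c_1(L)^i$ is a filtered isomorphism from $\cH^{-i}W_+\cO_Z$ to $\cH^{i}W_+\cO_Z$, up to a shift of the filtration.

By strictness, the associated graded module of $\cH^iW_+\cO_Z$ is
$$\bbH^{i+m}\big(Z,(\Omega_Z^\bullet[\tau],\ \tau\,dW\wedge)\big),$$
where $\tau$ is the symbol of $-\partial_t$. The Lefschetz operator acts on it through $c_1(L)\in H^1(\Omega^1_Z)$. Setting $\tau=1$ is an exact functor on graded $\C[\tau]$-modules, and it takes this module to $\bbH^i(Z,K_Z)$. This proves the theorem in the projective case.

In general, by \cite{KV} there is a finite flat surjection $\pi\colon Z\to\cY$ from a smooth quasi-projective variety. Embed $Z$ in $\PP^N\times\bbA^1$ by a power of $\pi^*L$ and by $W$. Let $\overline Z$ be a projective resolution of the closure, obtained by blowups with centers outside $Z$. Then $\overline Z$ is projective over $\bbA^1$, and it has an ample line bundle which restricts to a power of $\pi^*L$ on $Z$.

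The complex $K_\cY$ is acyclic outside $\Gamma$. The preimage $\Gamma'=\pi^{-1}(\Gamma)$ is proper, hence closed in $\overline Z$. We thus have maps
\begin{multline*}
\bbH^*(\cY,K_\cY)=\bbH^*_\Gamma(\cY,K_\cY)\stackrel{\pi^*}{\longrightarrow}\bbH^*_{\Gamma'}(Z,K_Z)=\bbH^*_{\Gamma'}(\overline Z,K_{\overline Z})\\
\longrightarrow\bbH^*(\overline Z,K_{\overline Z})\longrightarrow\bbH^*(Z,K_Z)\stackrel{\mathrm{tr}}{\longrightarrow}\bbH^*(\cY,K_\cY).
\end{multline*}
Here $\mathrm{tr}$ is the trace on differential forms, which is linear over $\Omega^\bullet_\cY$. All these maps commute with the Lefschetz operators, suitably normalized, and their composition is multiplication by $\deg\pi$. So $\bbH^*(\cY,K_\cY)$ is a direct summand of $\bbH^*(\overline Z,K_{\overline Z})$ as a graded space with a Lefschetz operator, and the theorem follows.
\end{proof}

\section{Invariant ideals}

Let $R$ be the group algebra $\kk[\Z^m]$ or, when $\kk$ is the Novikov field, possibly its completion in the Gauss norm. For $a\in\kk^m$, put $\xi_a(z^\gamma)=\langle a,\gamma\rangle z^\gamma$.

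\begin{lemma}\label{l:ideal}
Let $\fa\subset\kk^m$ be a subspace defined over $\overline\Q$, and let $\fa'$ be the smallest subspace defined over $\Q$ which contains it. An ideal $I\subset R$ which is stable under $\xi_a$ for all $a\in\fa$ is stable under $\xi_a$ for all $a\in\fa'$.
\end{lemma}

\begin{proof}
Two exponents $\gamma\in\Z^m$ have the same restriction to $\fa$ if and only if they have the same restriction to $\fa'$. Given $f\in I$, group its monomials according to this restriction $\chi$, and write $f=\sum_\chi f_\chi$. Each $f_\chi$ is an eigenvector for $\fa'$. In the completed case $R$ is an affinoid algebra, so its ideals are closed. It therefore suffices in both cases to show that $f_\chi\in I$.

Choose a basis $a_1,\dots,a_r$ of $\fa$ in $\overline\Q^m$. For any finite set of restrictions containing $\chi$, there is a polynomial $p$ over $\overline\Q$ in $\xi_{a_1},\dots,\xi_{a_r}$ which takes the value $1$ at $\chi$ and $0$ on the rest of the set. If the sum defining $f$ is finite, this gives $f_\chi=p(f)\in I$.

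In the completed case, take a set outside of which all terms of the sum have norm less than $\epsilon$. The eigenvalues of $p$ lie in $\overline\Q$, and so have norm at most $1$. Hence $\|p(f)-f_\chi\|<\epsilon$. As $I$ is closed, $f_\chi\in I$.
\end{proof}

\end{document}
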